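\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\M}{\overline{M}}
\newcommand{\NE}{\overline{NE}^1}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Extremal Rays and the Brill-Noether Cone of $\overline{M}_{g,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For each $5\le g\le 9$ we find geometric divisors that generate a simplicial facet of the effective cone of $\M_{g,1}$. We also prove that the pointed Brill-Noether divisors lie on a proper face of this cone, and that the Du Val pencil is nef, exactly when $g\le 5$. This answers questions of Farkas and of Farkas and Tarasca.
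\end{abstract}
\maketitle

\section{Introduction}

The rational contractions of the moduli space $\M_{g,1}$ are governed by its pseudoeffective cone $\NE(\M_{g,1})$. Few extremal rays of this cone are known, especially among divisors that dominate $\M_g$ (see the survey \cite{Chen}). Rulla treated genus 2 \cite{Rulla}, and Jensen found such rays in genus 3 and 4 \cite{J34}. In \cite{J56}, Jensen proved that the Weierstrass divisor $W$ is extremal in genus 5, and that the divisor $D_6$ of nodes of plane sextic models is extremal in genus 6. He also asked how far these techniques extend. In this paper we find extremal rays up to genus 9, and we show that the position of the pointed Brill-Noether divisors in genus 5 does not recur in any higher genus.

Let $BN^r_{d,Z}$ be the divisor of pointed curves carrying a $g^r_d$ with vanishing sequence $Z$, when the adjusted Brill-Noether number is $-1$. We omit $Z$ when it imposes no condition. By \cite{EH89}, each of these \textbf{pointed Brill-Noether divisors} is irreducible, and its class is a nonnegative combination of
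$$W=\binom{g+1}{2}\psi-\lambda-\sum_{h=1}^{g-1}\binom{h+1}{2}\delta_{g-h}$$
and
$$\beta=\frac{6(g+3)}{g+1}\lambda-\delta_0-\sum_{h=1}^{g-1}\frac{6h(g-h)}{g+1}\delta_{g-h}.$$
The first class was computed in \cite{Cuk}. The divisors $BN^r_d$ are multiples of the second \cite{EH87}.

Our extremal rays come from the divisor $\KK\subset\M_{10}$ of curves on K3 surfaces. Farkas and Popa \cite[Theorem 1.6]{FP} showed that its class is
\begin{equation}\label{K3}
7\lambda-\delta_0-5\delta_1-9\delta_2-12\delta_3-14\delta_4-b_5\delta_5
\end{equation}
for some $b_5$.

\begin{definition}
For $g=5,6,7,8,9$, let $B_g\subset \M_{g,1}$ be, respectively,
$$BN^1_3,\qquad BN^1_{4,(0,2)},\qquad BN^1_4,\qquad BN^2_7,\qquad BN^1_5 .$$
Let $\iota:\M_{g,1}\to\M_{10}$ be the map that attaches a fixed general pointed curve of genus $10-g$. Put $K_5=W$.
\end{definition}

\begin{theorem}\label{Facet}
For $6\le g\le 9$, the divisor $\iota^*\KK$ has exactly one component $K_g$ other than $B_g,\Delta_1,\dots,\Delta_{g-1}$, and $K_g$ dominates $\M_g$.

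For $5\le g\le 9$, the divisors
$$K_g,\ B_g,\ \Delta_1,\dots,\Delta_{g-1}$$
are linearly independent and generate a face of codimension one of $\NE(\M_{g,1})$. In particular, each generates an extremal ray. If $g\ge6$, every effective combination of them is rigid.
\end{theorem}

The case $g=5$ takes Jensen's theorem as input; the other cases do not depend on it. In genus 6 we obtain two extremal rays in addition to $D_6$, one of them generated by a pointed Brill-Noether divisor. The divisors $K_8$ and $K_9$ are the Weierstrass divisors of Mukai's vector bundles of rank 2 and 3, and $K_7$ has a similar description (Proposition \ref{Wronskian}). The divisor $K_6$ is the closure of the locus of the following curves (Corollary \ref{Negative}), which were introduced in \cite{ABFS,FT}.

\begin{definition}
Blow up $\PP^2$ at nine very general points of a smooth cubic $J$, and let $E_9$ be the last exceptional curve. A smooth curve $C\in|gJ+E_9|$, marked at the point $C\cap J$, is a \textbf{pointed Du Val curve}. A general pencil in this linear system gives a curve $\Gamma_g\subset\M_{g,1}$, the \textbf{Du Val pencil}.
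\end{definition}

By \cite[Proposition 2]{FT},
\begin{equation}\label{DV}
\Gamma_g\cdot\psi=1,\quad \Gamma_g\cdot\lambda=g,\quad \Gamma_g\cdot\delta_0=6g+6,\quad \Gamma_g\cdot\delta_1=1,
\end{equation}
and $\Gamma_g\cdot\delta_i=0$ for $i\ge2$. Hence $\Gamma_g\cdot W=\Gamma_g\cdot\beta=0$.

Jensen's proof in genus 5 rests on a rational fibration $\M_{5,1}\dashrightarrow\M_{0,4}$ that has $W+BN^1_3$ as a fiber. It places all pointed Brill-Noether divisors on one proper face of the effective cone. Farkas \cite{Farkas} asked whether such a face exists in other genera, and gave a negative answer based on a divisor in genus 14. Farkas and Tarasca \cite[Problem 1]{FT} asked for which $g$ the curve $\Gamma_g$ meets every effective divisor nonnegatively, and for which $g$ this holds for divisors dominating $\M_g$. The only negative examples they knew were pulled back from $\M_g$, the first in genus 10. Our second result settles these questions.

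\begin{theorem}\label{Sharp}
For $g\ge 3$, the following are equivalent.
\begin{enumerate}
\item $g\le 5$.
\item The pointed Brill-Noether divisors lie on a common proper face of $\NE(\M_{g,1})$.
\item $\Gamma_g\cdot D\ge0$ for every effective divisor $D$.
\item $\Gamma_g\cdot D\ge0$ for every irreducible divisor $D$ that dominates $\M_g$.
\end{enumerate}
For $g\ge6$, every class in the relative interior of the cone spanned by the pointed Brill-Noether divisors is big.
\end{theorem}

The theorem does not decide whether the two edges of this cone are extremal. In particular, we make no claim about $W$ itself when $g\ge6$.

To prove Theorem \ref{Facet} we follow Jensen in degenerating the general pointed curve along a one-parameter subgroup. We do so inside Mukai's homogeneous varieties, which Farkas and Verra \cite{FV} used to study $\M_{g,g}$. In genus 5, Jensen's limits have one modulus, which gives the map to $\M_{0,4}$. Our limits have no moduli, and this forces rigidity. For Theorem \ref{Sharp} we construct effective divisors from products of differentials that vanish to high order at the marked point.

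Section 2 contains the criterion for extremality, and Section 3 applies it in genus 6 through 9. Section 4 treats $g\le5$ and completes the proof of Theorem \ref{Facet}. Section 5 completes the proof of Theorem \ref{Sharp}.

Notation: We work over $\C$. In $\Delta_i$, the marked point lies on the component of genus $i$. For $g\geq 3$, the $g+2$ classes $\psi,\lambda,\delta_0,\dots,\delta_{g-1}$ form a basis of $\operatorname{Pic}(\M_{g,1})_\Q=N^1(\M_{g,1})_\Q$. An effective divisor is \emph{rigid} if it is the only effective divisor with real coefficients in its class. A curve class is \emph{nef} if it is nonnegative on $\NE$.

\section{Attracting Fixed Points}

We use the following facts about divisorial Zariski decompositions.

\begin{lemma}[{\cite[III.1 and V.1.11--1.12]{Nak}}]\label{Nakayama}
Each pseudoeffective class $P$ on a smooth projective variety determines an effective real divisor $N_\sigma(P)$ with the following properties. The class $P-N_\sigma(P)$ is pseudoeffective, every effective divisor of class $P$ contains $N_\sigma(P)$, and $N_\sigma(P_1+P_2)\le N_\sigma(P_1)+N_\sigma(P_2)$. If $D$ is effective and $h^0(A+mD)$ is bounded in $m$ for each ample $A$, then $N_\sigma(D)=D$.
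\end{lemma}

Let a connected linear algebraic group $G$, with Lie algebra $\mathfrak g$, act on a smooth irreducible quasi-projective variety $X$. Let $X^\circ$ be an invariant open set whose complement has codimension at least 2. Suppose that $X^\circ$ carries a $G$-equivariant family of stable pointed curves whose moduli map $\rho:X^\circ\to\M_{g,1}$ is dominant. For every line bundle $L$, the pullback $\rho^*L$ extends uniquely to a linearized line bundle on $X$.

Let $\xi\in X$ be fixed by a one-parameter subgroup $\tau$. We call $\xi$ \textbf{attracting} if $\mathfrak g\cdot\xi$ contains $(T_\xi X)_{\le0}$, the sum of the weight spaces of $\tau$ with nonpositive weight. Let $\gamma(L)$ be the weight of $\tau$ on the fiber of $\rho^*L$ at $\xi$, and extend $\gamma$ linearly. The first step of the next proof is the standard argument behind the numerical criterion; compare \cite[Section 4]{J56} and \cite{Res}.

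\begin{proposition}\label{Criterion}
Suppose that $\xi$ is attracting and $\gamma\ne0$. Then $\gamma\ge0$ on $\NE(\M_{g,1})$. The irreducible divisors on which $\gamma$ vanishes are linearly independent and generate a face, and every effective combination of them is rigid. In particular, there are at most $g+1$ of them.
\end{proposition}

\begin{proof}
Let $N=\{x\in X:\lim_{t\to0}\tau(t)x=\xi\}$. By \cite{BB}, $N$ is equivariantly isomorphic to the vector space $(T_\xi X)_{>0}$. The action map $G\times N\to X$ has surjective differential at $(1,\xi)$, so it is dominant. An invariant section of $\rho^*L$ is therefore determined by its restriction to $N$, which is a weighted homogeneous polynomial of degree $\gamma(L)$. Thus
\begin{equation}\label{Inject}
H^0(\M_{g,1},L)\hookrightarrow H^0(X,\rho^*L)^G\hookrightarrow\C[N]_{\gamma(L)}.
\end{equation}
The last space is finite-dimensional, and it is zero if $\gamma(L)<0$. This proves the first claim.

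Let $D$ be an effective Cartier divisor with $\gamma(D)=0$. By \eqref{Inject}, $h^0(A+mD)$ is bounded in $m$ for every $A$. Let $\mu$ be a resolution of $\M_{g,1}$. Any divisor on the resolution is, up to linear equivalence, contained in $\mu^*A$ for $A$ sufficiently ample. Lemma \ref{Nakayama} therefore gives $N_\sigma(\mu^*D)=\mu^*D$. It follows that $D$ and all of its subdivisors are rigid, and this implies linear independence.

Now suppose that $D\equiv P_1+P_2$ with $P_1,P_2$ pseudoeffective. The three classes
$$\mu^*P_1-N_\sigma(\mu^*P_1),\quad \mu^*P_2-N_\sigma(\mu^*P_2),\quad N_\sigma(\mu^*P_1)+N_\sigma(\mu^*P_2)-\mu^*D$$
are pseudoeffective and sum to zero, so each is zero. The third is an effective divisor, so it vanishes as a divisor. Pushing forward, we see that each $P_i$ is an effective combination of components of $D$.
\end{proof}

\section{Curves of Genus 6 Through 9}

For $g=6,7,8,9$, let $\Sigma\subset\PP(U)$ be, respectively,
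$$G(2,5)\subset\PP^9,\quad OG(5,10)\subset\PP^{15},\quad G(2,6)\subset\PP^{14},\quad LG(3,6)\subset\PP^{13}.$$
These varieties are homogeneous under $G=PGL_5$, $Spin_{10}$, $SL_6$ and $Sp_6$. Mukai \cite{Mukai} showed that the general canonical curve of genus $g=7,8,9$ is $\Sigma\cap\PP(\Lambda)$, with $\dim\Lambda=g$. In genus 6 it is a quadric section of $\Sigma\cap\PP(\Lambda)$, again with $\dim \Lambda=g$.

For $g\ge7$, let
$$X=\{(p,\Lambda)\in\Sigma\times G(g,U): p\in\PP(\Lambda)\}.$$
For $g=6$, let $X$ consist of triples $(p,\Lambda,I)$. Here $(p,\Lambda)$ is as above, the five Pl\"ucker quadrics are required to be independent on $\Lambda$, and $I\subset\Sym^2\Lambda^*$ is a 6-dimensional space that contains them and vanishes at $p$.

In each case $X\to\Sigma$ is a homogeneous bundle. Its fiber $F$ is a Grassmannian if $g\geq 7$, and a $\PP^{14}$-bundle over an open subset of a Grassmannian if $g=6$. Let $X^\circ$ be the open set where the data cut out an integral nodal curve that is smooth at $p$. By Mukai's theorem, $\rho$ is dominant.

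\begin{lemma}\label{Codim}
The complement of $X^\circ$ has codimension at least 2.
\end{lemma}

\begin{proof}
It is enough to check this in $F$. Suppose that $g\ge7$. By homogeneity, a general line in $F$ is a general pencil of hyperplane sections of a K3 section of $\Sigma$, marked at a base point. Its members have at most one node, and they are integral because they are 2-connected \cite{VdV}. So the line lies in $X^\circ$. But every divisor in $F$ meets it.

For $g=6$, a general line in $G(5,U/p)$ is a Lefschetz pencil of surfaces with $p$ in its base locus. So outside codimension 2, the surface $\Sigma\cap\PP(\Lambda)$ has at most one node, different from $p$, and its general quadric section through $p$ is smooth. For general $\Lambda$, a general line in the fiber $\PP^{14}$ lies in $X^\circ$, as before. These two facts exclude any divisor in the complement.
\end{proof}

We now construct the fixed point. Let $\tau$ act on $V_1=\langle v_+,v_-\rangle$ with weights $1,-1$. Put $V_d=\Sym^dV_1$ and $v_t=v_++tv_-$. We define a curve $R=\{r(t)\}\subset\Sigma$ as follows.
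$$\begin{array}{c|c|c}
g&\text{standard representation}&r(t)\\ \hline
6&V_3\oplus\C z&\langle v_t^3,\ (v_t^3)'+z\rangle\\
7&\wedge^2V_3\oplus(V_1\otimes\C^2)&(v_t^3\wedge V_3)\oplus(v_t\otimes\C^2)\\
8&V_2\otimes\C^2&v_t^2\otimes\C^2\\
9&V_1\otimes\C^3&v_t\otimes\C^3
\end{array}$$
Here $z$ has weight 1, the factors $\C^2$ and $\C^3$ have weight 0, and primes denote derivatives in $t$. The bilinear forms in genus 7 and 9 come from the wedge product on $\wedge^2V_3$, symplectic forms on $V_1$ and $\C^2$, and a nondegenerate quadratic form on $\C^3$. In genus 7 we have $U=(V_3\otimes V_1)\oplus(V_3^*\otimes\C^2)$, and the pure spinor of $r(t)$ is $v_t^3\otimes v_t$.

The curve $R$ is $\tau$-invariant, $p=r(0)$ is fixed, and $\partial/\partial t$ has weight $-2$. Let $\mathfrak p\subset\mathfrak g$ be the stabilizer of $p$. Let $\Lambda_0$ be spanned by $R$ and $U_{\le-e}$, where $e=2,3,2,1$ for $g=6,7,8,9$. The weights are listed below, with exponents denoting multiplicities.
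$$\begin{array}{c|l|l|c}
g&\Lambda_0&U/\Lambda_0&\dim\mathfrak p_{\le0}\\ \hline
6&4,2,0,(-2)^2,-4&4,2,0^2&9\\
7&4,2,0,-2,(-3)^2,-4&3^2,2,1^2,0,(-1)^2,-2&16\\
8&4,2,0,(-2)^4,-4&2^3,0^4&15\\
9&3,1,(-1)^6,-3&1^5&9
\end{array}$$
The point $p$ is the line of highest weight in $\Lambda_0$. To check the last column in genus 6, note that $r(0)$ has weights $3,1$ and its quotient has weights $1,-1,-3$. In genus 8 these weights are $2^2$ and $0^2,(-2)^2$. In genus 7 and 9 the nilradical of $\mathfrak p$ has positive weights, and the Levi factor is $\mathfrak{gl}(r(0))$, where $r(0)$ has weights $4,2,1^2,0$ and $1^3$ respectively.

For $g\ge7$, set $\xi=(p,\Lambda_0)$. For $g=6$, write $v_t^3=\sum t^ie_i$. Choose coordinates $x_0,\dots,x_4,y$ on $\Lambda_0$ in which $r(t)=(1,t,\dots,t^4,0)$ and the last basis vector is $e_3\wedge z$. The Pl\"ucker quadrics restrict to
\begin{equation}\label{Plucker}
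\begin{gathered}
x_0x_2-x_1^2,\qquad x_0y+3(x_0x_3-x_1x_2),\qquad x_0x_4-4x_1x_3+3x_2^2,\\
2x_1y+x_0x_4+2x_1x_3-3x_2^2,\qquad x_2y+x_1x_4-x_2x_3 .
\end{gathered}
\end{equation}
Let $I_0$ be spanned by these and $x_0y$, and set $\xi=(p,\Lambda_0,I_0)$.

\begin{lemma}\label{Transverse}
The scheme cut out by $\xi$ is smooth at $p$ and agrees there with $R$.
\end{lemma}

\begin{proof}
For $g=6$, set $x_0=1$ in the equations. For $g\ge7$, we must show that no vector of nonpositive weight in $\Lambda_0$ lies in the affine tangent space $\hat T$ to $\Sigma$ at $p$.

In genus 9, $\hat T$ has positive weights. In genus 8, $\hat T=r(0)\wedge\C^6$ has nonnegative weights, and the coefficient of $t^2$ in the Pl\"ucker vector of $r(t)$ has nonzero image in $\wedge^2(\C^6/r(0))$.

In genus 7, the weights of $\hat T/p=p\otimes\wedge^2r(0)^*$ are at least $-2$, and four of them are even. So the even part of $\hat T$ is the affine tangent space of the Segre variety $\PP(V_3)\times\PP(V_1)\subset\Sigma$. The coefficients of $t^2$ and $t^3$ in $v_t^3\otimes v_t$ do not lie in it, because they have nonzero images in $(V_3/v_+^3)\otimes(V_1/v_+)$.
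\end{proof}

\begin{lemma}\label{Stabilizer}
The subalgebra $\mathfrak k\subset\mathfrak g$ of vector fields vanishing along $R$ is zero for $g=6$ and has dimension 3 for $g=7,8,9$.
\end{lemma}

\begin{proof}
Let $\theta$ be an endomorphism of the standard representation that preserves every $r(t)$. It also preserves the osculating spaces $r(t)+r'(t)$. In genus 8 and 9, $\theta$ must have the form $1\otimes A$. So $\mathfrak k$ is $\mathfrak{sl}_2$ and $\mathfrak{so}_3$ respectively.

In genus 7, the orthogonal complement of $r(t)+r'(t)$ is spanned by $v_t^3\wedge(v_t^3)'$. These vectors trace a rational normal quartic in the summand $V_4\subset\wedge^2V_3$. So $\theta$ is scalar on $V_4$, and the scalar is zero because $\theta$ is skew. Then $\theta$ preserves $r(t)\cap V_4^\perp=v_t\otimes\C^2$. Hence it acts as $1\otimes A$ on $V_1\otimes\C^2$ and kills the remaining line, and $\mathfrak k=\mathfrak{sl}_2$.

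In genus 6, the spaces $r(t)+r'(t)$ intersect in $\C z$. So $\theta$ induces an endomorphism of $V_3$ that preserves all osculating planes of the twisted cubic. After subtracting a scalar, we may assume that the image of $\theta$ lies in $\C z$. Since $z\notin r(t)$, the map $\theta$ kills every $r(t)$, and these span $\C^5$.
\end{proof}

\begin{proposition}\label{Weights}
The point $\xi$ is attracting. For $g=6,7,8,9$, the values of $\gamma/2$ on $(\psi,\lambda,\delta_0)$ are
$$(1,19,147),\qquad(1,24,180),\qquad(1,27,198),\qquad(1,25,180).$$
For $i\ge1$ we have $\gamma(\delta_i)=0$.
\end{proposition}

\begin{proof}
Since $G$ is transitive on $\Sigma$, we must show that $\mathfrak p_{\le0}\to(T_\xi F)_{\le0}$ is onto. By Lemma \ref{Transverse}, an element of the kernel induces a vector field on $R$ that vanishes at $p$. Such a field with nonpositive weights is a multiple of $t\,\partial/\partial t$. By Lemma \ref{Stabilizer}, the kernel has dimension at most $1,4,4,4$. So the image has dimension at least $8,12,11,5$.

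From the table, $\operatorname{Hom}(\Lambda_0/p,U/\Lambda_0)_{\le0}$ has dimension $5,12,11,5$. In genus 6 we must add the deformations of the quadric $x_0y$. The monomials that vanish at $p$ and have weight at most that of $x_0y$ are
$$x_0x_1,\quad x_0x_2,\quad x_1^2,\quad x_0x_3,\quad x_1x_2,\quad x_0y.$$
Modulo $I_0$ they span a space of dimension 3. So $(T_\xi F)_{\le0}$ has dimension $8,12,11,5$, and $\xi$ is attracting.

By Lemma \ref{Transverse}, the fiber of $\psi$ at $\xi$ is the cotangent line of $R$, so $\gamma(\psi)=2$. On the universal curve $\pi$ over $X^\circ$ we have $\omega_\pi=\OO(1)\otimes\pi^*\LL$, where $\LL=\psi\otimes\OO_\Sigma(-1)$. Thus $\pi_*\omega_\pi=\Lambda^*\otimes\LL$. The weight of $\LL$ is $6,6,6,5$, and the weights of $\Lambda_0$ sum to $-2,-6,-6,-5$. Hence $\gamma(\lambda)=38,48,54,50$.

The curves over $X^\circ$ are irreducible, so $\gamma(\delta_i)=0$ for $i\ge1$. For $g\ge7$, both $\lambda$ and $\delta_0$ are pulled back from $G(g,U)$. Their degrees on a line, which is a K3 pencil, are $g+1$ and $6g+18$ \cite[Lemma 2.1]{FP}. This gives $\gamma(\delta_0)$.

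For $g=6$, we use the exact sequence
$$0\to I\otimes\LL^2\to\Sym^2\pi_*\omega_\pi\to\pi_*\omega_\pi^2\to0$$
and Mumford's formula $c_1(\pi_*\omega_\pi^2)=13\lambda-\delta$. They give $\delta_0=6\lambda+c_1(I\otimes\LL^2)$ on $X^\circ$. By \eqref{Plucker}, the weights of $I_0$ are $-4,-2,-2,0,0,2$. So $\gamma(\delta_0)=228-6+72=294$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Facet} for $6\le g\le 9$]
We work modulo $\delta_1,\dots,\delta_{g-1}$. By \eqref{K3}, the effective divisor $\iota^*\KK$ has class $a\psi+7\lambda-\delta_0$, where $a=14,12,9,5$. By Proposition \ref{Weights}, $\gamma$ vanishes on this class, and hence on each component of $\iota^*\KK$.

For $g\ge7$, the class of $B_g$ is a multiple of $\beta$, and $\gamma(\beta)=0$. For $g=6$, pull back the tetragonal divisor of $\M_7$ by attaching an elliptic tail. The result has class proportional to $9\psi+15\lambda-2\delta_0$, on which $\gamma$ vanishes. It therefore does not contain $\Delta_0$. By the theory of admissible covers \cite{HM}, its only component meeting $M_{6,1}$ is $B_6$. So the class of $B_6$ is proportional to $9\psi+15\lambda-2\delta_0$ as well.

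Thus $\gamma$ vanishes on the $g$ divisors $B_g,\Delta_1,\dots,\Delta_{g-1}$, and $\iota^*\KK$ is not in their span. By Proposition \ref{Criterion}, $\iota^*\KK$ has exactly one further component $K_g$, and these $g+1$ divisors have the stated properties.

It remains to see that $K_g$ dominates $\M_g$. For $g\ge7$ this holds because $a>0$. If $K_6$ were pulled back from $\M_6$, its $\lambda$-coefficient would be a positive multiple of $7-14\cdot15/9<0$, which is impossible.
\end{proof}

We end the section by describing $K_7$, $K_8$ and $K_9$. Let $\mathcal U$ be the tautological subbundle on a curve $C\subset\Sigma$, and let $t$ be a local coordinate on $C$. In genus 7, $(u_1,u_2)\mapsto\langle u_1',u_2\rangle$ is a skew form on the rank 5 bundle $\mathcal U$. Its $4\times4$ Pfaffians give a local section $s$ of $\mathcal U$ that lies in its kernel.

\begin{proposition}\label{Wronskian}
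Let $(C,p)$ be a point of $X^\circ$. For $g=8$ (respectively $g=9$), it lies in $K_g$ if and only if some nonzero linear form on $\C^6$, viewed as a section of $\mathcal U^*$, vanishes on $3p$ (respectively $2p$). For $g=7$, it lies in $K_7$ if and only if $\langle s'',s''\rangle$ vanishes at $p$.
\end{proposition}

\begin{proof}
For $g=8,9$, the condition is the vanishing of a Wronskian. This is an invariant section $f$ of $\OO_\Sigma(3)\otimes\psi^6$, respectively $\OO_\Sigma(2)\otimes\psi^3$. For $g=7$ we have $s,s'\in\mathcal U$, so both are orthogonal to $s$, $s'$ and $s''$. Hence $f=\langle s'',s''\rangle$ is a well-defined invariant section of $\OO_\Sigma(4)\otimes\psi^8$.

In each case $f(\xi)\neq0$. For $g=8,9$ this is clear from the formula for $r(t)$. For $g=7$, the vector $s$ is a nonzero multiple of $v_t^3\wedge(v_t^3)'$, and the weight zero line of $V_4$ is not isotropic.

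The line bundles of weight zero form a rank one subgroup of $\operatorname{Pic}X\cong\mathbb Z^2$. Both $\operatorname{div}(f)$ and $\rho^*K_g$ have positive degree on $C$. So suitable positive powers of their equations are invariant sections of the same line bundle of weight zero. They are proportional by \eqref{Inject}.
\end{proof}

\section{Curves of Genus at Most 5}

Suppose that $p$ is not a Weierstrass point of $C$. A basis $s_0,\dots,s_{g-1}$ of $H^0(\omega_C)$ is \textbf{adapted} if $s_i$ vanishes to order $g-1-i$ at $p$. The \textbf{index} of a monomial is the sum of its subscripts. The index of a form is the largest index of its monomials, and its \textbf{top part} is the sum of its terms of that index.

\begin{proposition}\label{Dominant}
For $g=3,4,5$, the pointed Du Val curves are dense in $M_{g,1}$. For $g=5$, the pairs $((C,p),J)$ are dense in $M_{5,1}\times M_{1,1}$.
\end{proposition}

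\begin{proof}
In adapted coordinates $x_0,\dots,x_{g-1}$, a general pointed canonical curve is a complete intersection of forms with the following degrees and bounds on the index:
$$g=3:\ (4,6);\qquad g=4:\ (2,4),(3,6);\qquad g=5:\ (2,4),(2,5),(2,6).$$
To see this, note that the terms in the top part of an equation must cancel to leading order at $p$. This settles the quartic and the quadric in genus 4. The latter has top part $x_1x_3-x_2^2$ after scaling, and $x_3$ times it removes the terms of index 7 from the cubic. In genus 5 there are $9,11,13$ quadratic monomials of index at most $4,5,6$. They lie in spaces of quadratic differentials of dimension $8,9,10$. (This is the normal form of \cite[Section 4]{J56}.)

Let $S\subset\PP^g$ be cut out by general forms in $x_0,\dots,x_g$ with the same degrees and bounds. It contains the line $\ell=\{x_0=\dots=x_{g-2}=0\}$. The section $C=S\cap\{x_g=0\}$, marked at $p=C\cap\ell$, is a general pointed curve. By Bertini's theorem, $S$ is smooth away from $\ell$. Along $\ell$, the Jacobian matrix with respect to $x_0,\dots,x_{g-3}$ is triangular, with powers of $x_{g-1}$ on the diagonal. So the only singular point of $S$ is $(0:\dots:0:1)$.

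At this point, set $x_g=1$, give $x_i$ weight $g-i$, and write $(u,v,z)=(x_{g-1},x_{g-2},x_{g-3})$. Eliminating the other variables leaves one equation. Its initial form has weight 6 and depends only on the top parts of the equations of $S$. Here are examples.
$$\begin{array}{c|l|l}
g&\text{top parts}&\text{initial form}\\ \hline
3&x_0^2x_3^2+x_0x_2^3+x_1^3x_3&z^2+u^3z+v^3\\
4&x_0x_4-x_1x_3,\ \ x_1^2x_4+x_0x_3^2+x_2^3&z^2+u^3z+v^3\\
5&x_0x_4+x_1x_3+x_2^2,\ \ x_1x_4-x_0x_5,&az^2+(u^2+v)(uz-v^2)\\
&x_2x_4-x_3^2-ax_1x_5&
\end{array}$$
At $u=1$, the last form has discriminant $(1+v)(1+v+4av^2)$. So in each genus the general initial form defines a smooth elliptic curve $J\subset\PP(1,2,3)$. In genus 5, the example becomes nodal at $a=1/16$. Hence $J$ varies with the coefficient of $x_1x_5$, while $(C,p)$ does not depend on that coefficient.

The singularity of $S$ is thus simple elliptic of degree 1. Its weighted blow-up $\tilde S$ is smooth, with exceptional curve $J=-K_{\tilde S}$, and $J^2=-1$, $J\cdot\ell=1$. Since $\chi(\OO_{\tilde S})=\chi(\OO_S)-1=1$, the surface $\tilde S$ is rational. Contract the $(-1)$-curve $\ell$. On the resulting surface $S'$ we have
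$$J=-K_{S'},\qquad J^2=0,\qquad C^2=2g-1,\qquad C\cdot J=1,\qquad C\cap J=\{p\}.$$
So $S'$ is a blow-up of $\PP^2$ at nine points of the cubic $J$, possibly infinitely near. The class $E=C-gJ$ satisfies $E^2=-1$ and $E\cdot J=1$.

Move the nine points to very general position on $J$. Since $H^1(\OO_{S'}(C))=0$, the curve $C$ deforms with the surface. On the new surface, $J$ is the only irreducible curve orthogonal to $J$. By Riemann-Roch, $E$ is effective, so $E=E'+mJ$ with $E'$ irreducible and $m\geq0$. Then $E'^2=-1-2m$, and adjunction forces $m=0$. So $E$ is a $(-1)$-curve, and we may choose the map to $\PP^2$ so that $E=E_9$. Hence $(C,p)$ is a limit of pointed Du Val curves with cubic $J$.
\end{proof}

\begin{corollary}\label{Nef}
For $g\le5$, the class $\Gamma_g$ is nef.
\end{corollary}

\begin{proof}
For $g=3,4,5$, the Du Val pencils cover a dense subset of $\M_{g,1}$. For $g=2$, the effective cone is generated by $W,\Delta_0,\Delta_1$ \cite{Rulla}. The case $g=1$ is trivial.
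\end{proof}

\begin{proof}[Proof of Theorem \ref{Facet} for $g=5$]
For $1\le h\le4$, let $\Gamma'_h\subset\Delta_{5-h}$ be obtained by attaching a fixed general two-pointed curve to $\Gamma_h$. By Corollary \ref{Nef}, it is nonnegative on every irreducible divisor other than $\Delta_{5-h}$. By \eqref{DV}, its degrees on $\lambda,\delta_0,\delta_{5-h}$ are $h,6h+6,-1$. Its degree on $\delta_{6-h}$ is 1 if $h\ge2$, and its other degrees are zero. The sum $\Gamma=\Gamma_5+\sum\Gamma'_h$ therefore satisfies
\begin{equation}\label{Five}
\Gamma\cdot(\psi,\lambda,\delta_0)=(1,15,120),\qquad\Gamma\cdot\delta_i=0\quad(i\ge1).
\end{equation}
So $\Gamma$ is nef. Its five summands are linearly independent, and each is orthogonal to $W$ and $B_5$.

Let $P$ be pseudoeffective with $\Gamma\cdot P=0$. By \cite[Lemma 2.2]{J56}, we can write $P=P'+\sum_{i\ge1}e_i\Delta_i$, where $e_i\ge0$ and $P'$ is a limit of effective divisors containing none of these $\Delta_i$. All five summands of $\Gamma$ are nonnegative on $P'$, so all five vanish on it. Hence $P'$ lies in the plane spanned by $W$ and $B_5$. Both of these divisors are extremal \cite[Section 4]{J56}, so $P'$ is a nonnegative combination of them. The face cut out by $\Gamma$ is therefore generated by $W,B_5,\Delta_1,\dots,\Delta_4$, which are visibly independent.
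\end{proof}

\begin{corollary}\label{Negative}
For $6\le g\le9$ we have $\Gamma_g\cdot K_g<0$. The divisor $K_6$ is the closure of the locus of pointed Du Val curves.
\end{corollary}

\begin{proof}
Applying \eqref{Five} to $\iota^*\KK$ in genus 5 gives $b_5\ge15$. By \eqref{K3} and \eqref{DV}, the number $\Gamma_g\cdot\iota^*\KK$ is $-1$ for $g=7,8,9$, and it is $14-b_5<0$ for $g=6$. Since $\Gamma_g$ is nonnegative on $B_g$ and the $\Delta_i$, it is negative on $K_g$.

Thus $K_6$ contains the closure $Z$ of the Du Val locus, which is irreducible. The linear system $|6J+E_9|$ contains $J+|5J+E_9|$. By Proposition \ref{Dominant}, this gives $\dim(Z\cap\Delta_1)\ge14$. Hence $\dim Z\ge15$ and $Z=K_6$.
\end{proof}

\section{Curves of Higher Genus}

Let $(C,p)$ be a smooth pointed curve with an adapted basis $s_i$. For $0\le j\le2g-2$, the products $s_is_k$ of index at most $j$ lie in $H^0(\omega_C^2(-(2g-2-j)p))$. Write the dimension of their span as
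$$g-1+j-d_j(C).$$
The numbers $d_j(C)$ are nonnegative by Riemann-Roch. They are nonincreasing in $j$, because each index contributes a new order of vanishing. The number of monomials of index at most $j$ is at most $j+1+\lfloor j^2/4\rfloor$, with equality when $j\le g-1$. Hence
$$d_j(C)\ge\bar d_j:=\max(0,\ g-2-\lfloor j^2/4\rfloor).$$
For $g\ge2$, put $m_g=\sum_j\bar d_j$, and let $w_g$ be the first $j$ with $\bar d_j=0$. We also put $m_1=-1$. Then $m_g-m_{g-1}=w_g$ for $g\ge3$, and $4\le w_g\le g-2$ for $g\ge6$. By a \textbf{relation} we mean a nonzero quadric containing the canonical curve.

We first prove a maximal rank statement by adding one elliptic component at a time. The method is that of limit linear series \cite{EH86}, as applied to multiplication maps in \cite[Section 4]{FP}.

Let $(Y,o)$ be a smooth curve of genus $h=g-1$ with a non-Weierstrass point. Let $(A,o)$ be an elliptic curve with a non-torsion point $p$. Fix local coordinates $u$ on $A$ and $v$ on $Y$ at $o$. We normalize adapted bases on $Y$ to have leading coefficients 1. The top part of a relation is then independent of the basis. For $0\le i\le h-1$, let $\sigma_i$ be the differential on $A$ with leading coefficient 1 at $o$ and divisor
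$$(g-1-i)p+q_i-(g-i)o,\qquad\text{where } q_i=-(g-1-i)p\text{ in the group law.}$$

\begin{lemma}\label{Step}
Let $(C,p)$ be the generic fiber of any one-parameter smoothing of $(A\cup_oY,p)$. Then $p$ is not a Weierstrass point of $C$, and $d_j(C)\le d_j(Y)+1$ for $j\le 2h-2$.

Suppose that $Y$ has a relation of index $j$ whose top coefficients $a_{ik}$ satisfy
\begin{equation}\label{Top}
\sum_{i+k=j,\ i\le k}a_{ik}\sigma_i\sigma_k\ne0.
\end{equation}
Then $d_j(C)\le d_j(Y)$. For a given relation, \eqref{Top} holds when $p$ is general.
\end{lemma}

\begin{proof}
Work first over the versal deformation. Let $uv=\epsilon$ be the equation of the node, and let $\mathcal Y$ be the divisor swept out by the genus $h$ components. Let $0\le i\le h-1$. By Serre duality, $\omega((h-i)\mathcal Y)$ has exactly $g$ sections on the central fiber, so they all extend. They restrict onto $H^0(\omega_A((g-i)o))$, on which the divisor $(g-1-i)p$ imposes independent conditions. So $\sigma_i$ extends to a section $s_i$ that vanishes to order $g-1-i$ along the marked point. Together with a differential not vanishing at $p$, these form an adapted basis on $C$. Since $du/u=-dv/v$, the sections $-\epsilon^{h-i}s_i$ of $\omega$ restrict to a normalized adapted basis on $Y$.

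Now restrict to the smoothing. The rank of the products of these sections of index at most $j$ is at least as large on $C$ as on $Y$. This is the first inequality. If the two ranks are equal, every relation on $Y$ of index $j$ lifts to an identity
$$\sum_{i+k\le j}\tilde a_{ik}\,\epsilon^{2h-i-k}s_is_k=0$$
with regular coefficients. Dividing by $\epsilon^{2h-j}$ and restricting to $A$ contradicts \eqref{Top}.

The last claim is clear if the sum in \eqref{Top} has one nonzero term. Otherwise, let $i$ be the least subscript that occurs, and let $p$ approach a point of exact order $g-1-i$. Then $q_i\to o$, so $\sigma_i$ is unbounded, while each $\sigma_k$ with $k>i$ has a finite nonzero limit. Exactly one term is unbounded, so the sum is not identically zero.
\end{proof}

\begin{proposition}\label{MaxRank}
Let $g\ge5$ and $w=w_g$.
\begin{enumerate}
\item For general $(C,p)$, we have $d_j(C)=\bar d_j$ for all $j$.
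\item Let $Z\subset\M_{g,1}$ be an irreducible divisor with negative $\delta_0$-coefficient. The same equalities hold at the general point of $Z$, except that $d_w$ may equal 1 when $g\ge6$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $Z$ is neither $W$ nor a boundary divisor. For $g=5$, we must show that there is at most one relation of index at most 4, up to scalars, and none of index at most 3. In such a relation, $s_4$ can occur only in the monomial $s_0s_4$. If $C$ is a complete intersection, no relation is singular at $p$, and the claim follows.

Otherwise $(C,p)$ is general in $B_5$, and the relations cut out a smooth cubic scroll. A hyperplane containing the ruling through $p$ cuts a divisor of the $g^1_3$ plus a divisor of the residual $g^2_5$. It thus has contact at most 3 with $C$ at $p$, so it is not $s_0=0$. Hence a relation of index at most 4 is singular at $p$. There is only one relation singular at $p$, the determinant formed from the pencils $g^1_3$ and $g^2_5(-p)$. Its top part is $s_1s_3-s_2^2$ after scaling, which has index 4.

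Now let $g\ge6$. We apply Lemma \ref{Step} in two situations.

\emph{Suppose that all $d_j(Y)$ are minimal.} Then $d_j(C)=\bar d_j$ for $j<w$, and $d_w(C)\le1$. Counting monomials shows that $Y$ has no relation of index less than $w$, and has one of index $w$. So $d_w(C)=0$ when $p$ is general, which proves (1) by induction. For arbitrary non-torsion $p$, we use $d_w(Y)=0$. It implies that $s_1s_w-s_2s_{w-1}$ is the top part of a relation on $Y$. The products $\sigma_1\sigma_w$ and $\sigma_2\sigma_{w-1}$ have different zeros, so $d_{w+1}(C)=0$. Thus $C$ satisfies the conclusion of (2).

\emph{Suppose that $h\ge6$, that $p$ is general, and that the $d_j(Y)$ are minimal except for $d_{w'}(Y)=1$, where $w'=w_h$.} Counting monomials shows that $Y$ has relations of index $w'$ and of index $w'+1$. So $d_j(C)=\bar d_j$ for $j<w'$, while $d_{w'}(C)\le1$ and $d_{w'+1}(C)=0$. Either $w=w'$, or else $w=w'+1$ and $\bar d_{w'}=1$. In both cases $C$ satisfies the conclusion of (2).

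To prove (2), pull $Z$ back along the gluing map from $\M_{1,2}\times\M_{h,1}$ onto $\Delta_1$. The restriction to a general copy of $\M_{h,1}$ has the same $\delta_0$-coefficient as $Z$. So some component $Z'$ of the pullback also restricts with negative $\delta_0$-coefficient. Either $Z'$ dominates both factors, or $Z'=\M_{1,2}\times Z''$, where $Z''$ has negative $\delta_0$-coefficient. By induction, a very general point of $Z'$ falls under one of the two situations above. Smooth it inside $Z$ and apply semicontinuity.
\end{proof}

Away from $W$, an adapted basis can be chosen canonically. (A canonical parameter is used in a similar way in \cite{Pol}.) Given a nonzero cotangent vector at $p$, there is a unique formal coordinate $z$ with that differential such that $s_0=z^{g-1}dz$ is a global form. There are then unique global forms
$$s_i=(z^{g-1-i}+O(z^g))\,dz.$$
Scaling the cotangent vector by $c$ scales $s_i$ by $c^{g-i}$. So $s_i$ is a map $\psi^{g-i}\to\pi_*\omega$, regular on $M_{g,1}\setminus W$ and at the general point of $\Delta_0$.

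\begin{lemma}\label{Poles}
The wedge of any $3g-3$ products $s_is_k$, viewed in $\det\pi_*\omega^2$, has a pole of order at most $4h^2-3h-m_h$ along $\Delta_{g-h}$.
\end{lemma}

\begin{proof}
Restrict to a general arc transverse to $\Delta_{g-h}$, with uniformizer $\epsilon$. The central fiber is $A\cup_oY$, where now $A$ has genus $g-h$, $Y$ has genus $h$, and $p\in A$.

Let $0\le a\le g-1$. By Serre duality, $\omega((h-a)Y)$ has exactly $g$ sections on the central fiber, so they all extend. Those that vanish on $A$ form the space $H^0(\omega_Y((a-h)o))$, of dimension at most $a$. Taking $a=0$, we see that $E=\pi_*\omega(hY)$ satisfies $E/\epsilon E=H^0(\omega_A((h+1)o))$. Since $p$ is general, the $s_i$ form a basis of $E$. For each $a$, the image of $\pi_*\omega((h-a)Y)$ in $E/\epsilon E$ has codimension at most $a$. So $E$ also has a basis $t_0,\dots,t_{g-1}$ with $t_a\in\pi_*\omega((h-a)Y)$.

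Put $M_k=\pi_*\omega^2(kY)$. The products $s_is_k$ generate the same submodule $M\subset M_{2h}$ as the products $t_at_b$. The order of the pole is at most
$$\operatorname{length}(M_{2h}/M_0)-\operatorname{length}(M_{2h}/M).$$
For $h=1$, the first term is at most $h^0(\OO_Y(o))+h^0(\OO_Y)=2$, as required.

Let $h\ge2$. For $0\le k\le2h$, the bundle $\omega^2(kY)$ has no $H^1$ on the central fiber, because $o$ is general on $Y$. So for $1\le k\le 2h$, the quotient $M_k/M_{k-1}=H^0(\omega_Y^2((2-k)o))$ has length $3h-1-k$. The first term is therefore $4h^2-3h$.

To bound the second term, put $w=w_h$. The module $M_{2h}/M_{2h-w}$ has length $\sum_{j<w}(h-1+j)$. We have $t_at_b\in M_{2h-a-b}$ and $\epsilon M_k\subset M_{k-1}$. So $t_at_b$ generates a submodule of this quotient of length at most $\max(0,w-a-b)$. The image of $M$ thus has length at most $\sum_{j<w}(j+1+\lfloor j^2/4\rfloor)$. Subtracting gives $\operatorname{length}(M_{2h}/M)\ge m_h$.
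\end{proof}

Define
$$c_h=\frac{(h-2)(h+1)}{2}-m_h .$$
Then $c_1=\dots=c_5=0$, and $c_h-c_{h-1}=h-1-w_h>0$ for $h\ge6$.

\begin{proposition}\label{Class}
Let $g\geq 6$. There is a rational number $\nu$ with the following property. Suppose that $(C,p)\in M_{g,1}\setminus W$ satisfies $d_{2g-2}(C)=0$, and write $\sum_jd_j(C)=m_g+\eta$. Then there is an effective divisor that does not contain $(C,p)$ and has class
$$Q_\eta=\beta+\nu W-(c_g-\eta)\psi+\sum_{h=1}^{g-1}c_h\delta_{g-h}.$$
\end{proposition}

\begin{proof}
Choose a basis of $H^0(\omega_C^2)$ from among the products $s_is_k$, greedily in order of increasing index. Exactly $2g-2-j+d_j(C)$ of the chosen products have index greater than $j$. So their indices sum to $\binom{2g-1}{2}+m_g+\eta$. Their wedge is a rational map $\psi^e\to\det\pi_*\omega^2$, nonzero at $(C,p)$, where
$$e=2g(3g-3)-\binom{2g-1}{2}-m_g-\eta=4g^2-3g-1-m_g-\eta .$$
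There are finitely many possible choices of products, so the pole along $W$ has order at most some $n$ depending only on $g$. By Lemma \ref{Poles}, we obtain an effective divisor that avoids $(C,p)$ and has class
$$13\lambda-\delta_0-e\psi+\sum_h(4h^2-3h-1-m_h)\delta_{g-h}+nW .$$
The formulas in the introduction give
$$13\lambda-\delta_0\equiv\beta+\frac{7g^2-5g}{2}\psi-\sum_h\frac{7h^2-5h}{2}\delta_{g-h}\pmod{\Q W}.$$
Substituting this yields $Q_\eta$.
\end{proof}

\begin{theorem}\label{Big}
For $g\ge6$, every class in the relative interior of the cone spanned by the pointed Brill-Noether divisors is big.
\end{theorem}

\begin{proof}
We first show that $c_h/\binom{h+1}{2}>c_{h-1}/\binom h2$ for $h\ge6$. With $w=w_h$, this is equivalent to
$$2m_{h-1}+h+1>(h-1)w.$$
We have $m_{h-1}=\sum_{j<w}(h-3-\lfloor j^2/4\rfloor)$. The sequence $\lfloor j^2/4\rfloor$ is convex, vanishes at $j=0,1$, and is at most $h-3$ at $j=w-1$. Hence $2m_{h-1}\ge(h-3)(w+1)$. The inequality now follows from $w<h-1$.

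Put $t=c_g/\binom{g+1}{2}>0$. Then
$$\beta+\nu W=Q_0+t(W+\lambda)+\sum_h\left(t\binom{h+1}{2}-c_h\right)\delta_{g-h}.$$
The class $Q_0$ is effective by Propositions \ref{MaxRank} and \ref{Class}, and the coefficients in the sum are positive. The class $W+\lambda$ is big, because $\lambda$ is big on $\M_g$ and $W$ is effective with positive degree on the fibers. So $\beta+\nu'W$ is big for all $\nu'\ge\nu$.

There is a pointed Brill-Noether divisor $P$ with positive $\beta$-coefficient. For $g=2k-1$, take $BN^1_k$. For $g=2k-2$, take $BN^1_{k,(0,2)}$. Its $\delta_0$-coefficient is negative, because it is the only non-boundary component of the pullback of the $k$-gonal divisor of $\M_{g+1}$ under the elliptic tail map. Now $P+nW$ is big for large $n$. A subcone of $\NE$ that contains a big class has big relative interior.
\end{proof}

\begin{theorem}\label{Horizontal}
For $g\ge6$, there is an irreducible divisor $D$ that dominates $\M_g$ and satisfies $\Gamma_g\cdot D<0$.
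\end{theorem}

\begin{proof}
By Corollary \ref{Negative}, we may assume that $g\ge10$. Then
$$\Gamma_g\cdot Q_1=1-c_g+c_{g-1}=w_g+2-g<0.$$

Let $Z$ be an irreducible divisor that does not dominate $\M_g$ and has $\Gamma_g\cdot Z<0$. It is not a boundary divisor, so it is pulled back from a divisor of class $a\lambda-\sum b_i\delta_i$ that meets $M_g$. The standard test curves give $a\ge0$ and $b_1\le(2g-2)b_0$. Since $ga-(6g+6)b_0-b_1<0$, we must have $b_0>0$. By Propositions \ref{MaxRank} and \ref{Class}, either $Q_0$ or $Q_1$ has an effective representative that does not contain $Z$. Now $Q_1=Q_0+\psi$, and $\psi$ is a positive combination of $W$, boundary divisors and the semiample class $\lambda$. In either case, $Z$ is not in the stable base locus of $Q_1$.

Fix a very ample divisor $H$. Choose $m$ so large and divisible that the base locus of $|mQ_1|$ is the stable one and $\Gamma_g\cdot(mQ_1+H)<0$. A general member of $|mQ_1+H|$ has a component $D$ with $\Gamma_g\cdot D<0$. If $D$ is a fixed component, it dominates $\M_g$ by the previous paragraph. Otherwise $D$ is the moving part, which is irreducible and big because the system defines a birational map. Again $D$ dominates $\M_g$.
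\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
By Corollary \ref{Nef}, (1) implies (3). Clearly (3) implies (4). It also implies (2), since $\Gamma_g$ is orthogonal to $W$ and $\beta$. For $g\ge6$, Theorem \ref{Big} gives the last assertion and shows that (2) fails, and Theorem \ref{Horizontal} shows that (4) fails.
\end{proof}

\begin{thebibliography}{ABFS16}

\bibitem[ABFS16]{ABFS} E. Arbarello, A. Bruno, G. Farkas and G. Sacc\`a, \emph{Explicit Brill-Noether-Petri general curves}, Comment. Math. Helv. 91 (2016).

\bibitem[BB73]{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[Che17]{Chen} D. Chen, \emph{An extremal effective survey about extremal effective cycles in moduli spaces of curves}, arXiv:1711.00538.

\bibitem[Cuk89]{Cuk} F. Cukierman, \emph{Families of Weierstrass points}, Duke Math. J. 58 (1989).

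\bibitem[EH86]{EH86} D. Eisenbud and J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986).

\bibitem[EH87]{EH87} D. Eisenbud and J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\ge23$}, Invent. Math. 90 (1987).

\bibitem[EH89]{EH89} D. Eisenbud and J. Harris, \emph{Irreducibility of some families of linear series with Brill-Noether number $-1$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem[Far06]{Farkas} G. Farkas, \emph{Syzygies of curves and the effective cone of $\M_g$}, Duke Math. J. 135 (2006).

\bibitem[FP05]{FP} G. Farkas and M. Popa, \emph{Effective divisors on $\M_g$, curves on K3 surfaces, and the slope conjecture}, J. Algebraic Geom. 14 (2005).

\bibitem[FT17]{FT} G. Farkas and N. Tarasca, \emph{Du Val curves and the pointed Brill-Noether theorem}, Selecta Math. 23 (2017), arXiv:1606.02725.

\bibitem[FV13]{FV} G. Farkas and A. Verra, \emph{The classification of universal Jacobians over the moduli space of curves}, Comment. Math. Helv. 88 (2013).

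\bibitem[HM82]{HM} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

\bibitem[Jen12]{J56} D. Jensen, \emph{Rational fibrations of $\M_{5,1}$ and $\M_{6,1}$}, J. Pure Appl. Algebra 216 (2012), arXiv:1012.5115.

\bibitem[Jen13]{J34} D. Jensen, \emph{Birational contractions of $\M_{3,1}$ and $\M_{4,1}$}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[Muk88]{Mukai} S. Mukai, \emph{Curves, K3 surfaces and Fano 3-folds of genus $\le10$}, in Algebraic Geometry and Commutative Algebra, Kinokuniya, 1988.

\bibitem[Nak04]{Nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[Pol16]{Pol} A. Polishchuk, \emph{Contracting the Weierstrass locus to a point}, arXiv:1611.04243.

\bibitem[Res10]{Res} N. Ressayre, \emph{Geometric invariant theory and the generalized eigenvalue problem}, Invent. Math. 180 (2010).

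\bibitem[Rul01]{Rulla} W. Rulla, \emph{The birational geometry of $\M_3$ and $\M_{2,1}$}, Ph.D. thesis, University of Texas at Austin, 2001.

\bibitem[VdV79]{VdV} A. Van de Ven, \emph{On the 2-connectedness of very ample divisors on a surface}, Duke Math. J. 46 (1979).

\end{thebibliography}

\end{document}
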